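\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\def\T{{\mathcal T}}
\def\ve{{\varepsilon}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Lpot{L^2_{\mathrm{pot}}(\Omega)}
\def\Lsol{L^2_{\mathrm{sol}}(\Omega)}

\begin{document}

\title{A short proof of stochastic homogenization\\ for the Keller--Segel chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Keller--Segel system in dimension at most three, with stationary ergodic cell diffusivity and chemosensitivity. Matzavinos and Ptashnyk derived its macroscopic limit using higher-order {\it a priori} estimates and stochastic two-scale convergence. We prove their theorem, under the same smallness condition on the data, without either of these tools. One Lipschitz estimate for the product $u\nabla v$ yields well-posedness and the convergence of the nonlinear term, and one corrector identifies both effective coefficients.
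\end{abstract}

\section{Introduction}

Many cells bias their motion along the gradient of a chemical that they themselves secrete. The standard continuum description of this form of chemotaxis is the system of Keller and Segel \cite{KS}, which couples a cell density $u$ to a chemical concentration $v$. Its mathematical theory is surveyed by Horstmann \cite{Horstmann}.

The behavior of solutions depends on the dimension $d$. On an interval they exist for all time, see Osaki and Yagi \cite{OY}. In higher dimensions they can blow up \cite{Horstmann,Winkler13}, and global existence is usually obtained from a smallness condition. Corrias and Perthame \cite{CP} gave such a condition in terms of an $L^r$ norm of the initial density with $r>d/2$.

The homogenization of linear equations with stationary ergodic coefficients goes back to Kozlov \cite{Kozlov} and to Papanicolaou and Varadhan \cite{PV}, and is presented in the book \cite{JKO}. Stochastic versions of two-scale convergence were later developed by Bourgeat, Mikeli\'c and Wright \cite{BMW} and by Zhikov and Piatnitski \cite{ZP}.

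Matzavinos and Ptashnyk \cite[Theorem 15]{MP} homogenized the Keller--Segel system for cells on a random substrate with microscopic scale $\ve$. Theirs is the only proof of this result that we know. It first bounds $\nabla v^\ve$ in $L^\infty$ and $\partial_tu^\ve$, $\nabla^2v^\ve$, $\partial_t\nabla v^\ve$ in $L^2$, by separate arguments for $d=1$ and $d=2,3$. It then applies the two-scale compactness theory of \cite{ZP}. The proof below needs none of these bounds and no two-scale theory. It rests on three observations.
\begin{enumerate}
\item Once $v$ is expressed through $u$, the map $u\mapsto u\nabla v$ is Lipschitz into $L^2$ on bounded sets of the energy space, for a norm that is \emph{compact} relative to the energy norm (Lemma~\ref{flux}). This one fact gives uniqueness, the continuity needed for a fixed point argument, and the strong convergence of the nonlinear term.
\item The smallness condition makes a ball of $L^\infty(0,\tau;L^r)$ invariant for a \emph{linear} problem (Lemma~\ref{invariance}). Uniform bounds therefore come with the existence proof. For $d=1$ one takes $r=1$, and the invariance is conservation of mass.
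\item Both effective coefficients are averages against the diffusion corrector alone. A single oscillating test function then identifies the limit of the whole cell flux.
\end{enumerate}
The test function argument is Tartar's method \cite{MT}, used for random media in \cite{PV,JKO}. Expressing lower-order effective coefficients by duality is familiar from the periodic theory \cite{BLP}. The $L^r$ computation in Lemma~\ref{invariance} is that of \cite{MP}, which follows \cite{CP}, and freezing the chemoattractant in order to apply Schauder's theorem is also done in \cite{MP}. No result of \cite{MP} is used. Besides textbook facts, we quote only the ergodic theorem and the smoothing estimates for the linear, $\ve$-independent equation for $v$.

Section 2 sets out the model and the hypotheses. Section 3 treats well-posedness and the uniform estimates, and section 4 contains the homogenization theorem and its proof.

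\section{Formulation of the model}

Let $d\in\{1,2,3\}$ and $\tau>0$, let $Q\subset\R^d$ be a bounded domain with smooth boundary, and put $Q_t=(0,t)\times Q$. The microscopic and the macroscopic problem both have the form
\begin{equation}\label{sys}
\begin{aligned}
&\partial_tu=\nabla\cdot(a\nabla u-c\,u\nabla v),\qquad
\partial_tv=\nabla\cdot(D_v\nabla v)-\gamma v+\alpha u &&\text{in }Q_\tau,\\
&(a\nabla u-c\,u\nabla v)\cdot n=0,\qquad D_v\nabla v\cdot n=0&&\text{on }(0,\tau)\times\partial Q,\\
&u(0)=u_0,\qquad v(0)=v_0&&\text{in }Q,
\end{aligned}
\end{equation}
with bounded scalar or matrix coefficients $a(x)$ and $c(x)$.

The medium is described by a probability space $(\Omega,\mathcal F,P)$, with expectation $\E$, and a group $\{\T(x)\}_{x\in\R^d}$ of measure preserving maps of $\Omega$ such that $(x,\omega)\mapsto\T(x)\omega$ is measurable. For a function $g$ on $\Omega$ we write $g_\ve(x)=g(\T(x/\ve)\omega)$. Given measurable functions $\widetilde D_u$ and $\widetilde\chi$ on $\Omega$, the \emph{microscopic problem} is \eqref{sys} with
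\[
a=D_u^\ve:=(\widetilde D_u)_\ve,\qquad c=\chi^\ve:=\widetilde\chi_\ve .
\]
We write $\|\cdot\|_k$ for the norm of $L^k(Q)$ and $\|\cdot\|_{\infty,k}$ for the norm of $L^\infty(0,\tau;L^k(Q))$. The following hypotheses are in force from now on.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] Almost surely, $0<d_u^0\le\widetilde D_u\le d_u^1$ and $0\le\widetilde\chi\le\chi^1$, where $d_u^0,d_u^1,\chi^1$ are constants.
\item[(ii)] The matrix $D_v\in W^{2,\infty}(Q)$ is uniformly elliptic, and $\alpha,\gamma>0$.
\item[(iii)] We have $0\le u_0\in L^2(Q)$ and $v_0\in H^2(Q)$. If $d\ge2$, there are exponents $1<r\le2<q<\infty$ with $q\ge d$ and $1/r-1/q<1/d$ such that
\begin{equation}\label{small}
\chi^1C_bC_v\,\big(1+\mu(u_0)\big)\big(M(u_0)+\|\nabla v_0\|_q\big)<\frac{2d_u^0}{r}.
\end{equation}
Here $C_v,C_b,C_g$ are the constants in \eqref{Cv}--\eqref{Cg} below, and
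\[
\mu(f)=|Q|^{\frac{2-r}2}\|f\|_1^{\frac r2},\qquad
M(f)=\max\Big\{\|f\|_r,\ C_g\big(\|f\|_1+\|f\|_1^{\frac2{d+2}}\big)\Big\}.
\]
\end{enumerate}
\end{assumption}

For $d=1$ there is no smallness condition, and we set $r=1$ and $M(f)=\|f\|_1$. Thus $r>d/2$ in all cases.

We work in the energy space
\[
W=L^2(0,\tau;H^1(Q))\cap H^1(0,\tau;H^1(Q)')\subset C([0,\tau];L^2(Q)).
\]
For $w\in L^2(Q_\tau)$, let $Vw\in W$ be the weak solution of the linear problem for $v$ in \eqref{sys}, with source $\alpha w$ in place of $\alpha u$. The map $V:L^2(Q_\tau)\to W$ is affine and continuous, and
\begin{equation}\label{duhamel}
Vw(t)=S(t)v_0+\alpha\int_0^tS(t-t')w(t')\,dt',
\end{equation}
where $S(t)$ is the semigroup generated by $\nabla\cdot(D_v\nabla)-\gamma$ with the no-flux condition. For $0<t\le\tau$ it satisfies the classical estimates
\begin{equation}\label{heat}
\begin{aligned}
\|\nabla S(t)f\|_l&\le C\,t^{-\frac12-\frac d2(\frac1k-\frac1l)}\|f\|_k &&(1\le k\le l\le\infty),\\
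\|\nabla S(t)f\|_l&\le C\|\nabla f\|_l&&(2\le l<\infty);
\end{aligned}
\end{equation}
see \cite{Amann,Mora} and, for the Laplacian, \cite[Lemma 1.3]{Winkler10}. If $2\le l<\infty$ and $1/r-1/l<1/d$, the power of $t$ in \eqref{heat} with $k=r$ is integrable, so \eqref{duhamel} gives
\begin{equation}\label{Cv}
\|\nabla Vw\|_{\infty,l}\le C(l)\big(\|\nabla v_0\|_l+\|w\|_{\infty,r}\big).
\end{equation}
For $d\ge2$ we put $C_v=C(q)$, and we let $C_b$ and $C_g$ be constants such that
\begin{gather}
\|z\|_{2q/(q-2)}\le C_b\big(\|\nabla z\|_2+\|z\|_1\big)\qquad\text{for }z\in H^1(Q),\label{Cb}\\
\|f\|_r\le C_g\big(\|f\|_1+\|f\|_1^{\frac2{d+2}}\big)\qquad\text{for }f\ge0\text{ with }\|\nabla f^{r/2}\|_2\le1.\label{Cg}
\end{gather}
The first is Sobolev's inequality. The second follows from the Gagliardo--Nirenberg inequality $\|z\|_2\le C(\|\nabla z\|_2^{d/(d+2)}\|z\|_1^{2/(d+2)}+\|z\|_1)$ for $z=f^{r/2}$, since $\|f^{r/2}\|_1\le\mu(f)$ by H\"older's inequality.

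\begin{definition}\label{weak}
A pair $(u,v)\in W\times W$ is a weak solution of \eqref{sys} if $v=Vu$, $u(0)=u_0$, and
\begin{equation}\label{weakform}
\int_0^\tau\langle\partial_tu,\phi\rangle\,dt+\int_{Q_\tau}(a\nabla u-c\,u\nabla v)\cdot\nabla\phi=0
\qquad\text{for all }\phi\in L^2(0,\tau;H^1(Q)).
\end{equation}
\end{definition}

We check at the start of section 3 that $u\nabla v\in L^2(Q_\tau)$, so that \eqref{weakform} makes sense.

\begin{rem*}
This setting contains that of \cite{MP}. Condition \eqref{small} is the smallness condition of that paper, where $q=2+\zeta$ for $d=2$ and $q=3$ for $d=3$, and \eqref{Cv}--\eqref{Cg} are the inequalities for which the three constants are used there. The regularity of $\partial Q$ is implicit in \cite{MP}, which also relies on the Sobolev embeddings and on \eqref{heat}; any Lipschitz domain on which \eqref{heat} holds will do here. Weak solutions in \cite{MP} satisfy the same integral identities and are required to have more regularity, such as $\partial_tu\in L^2(Q_\tau)$. They are therefore weak solutions in our sense, and Theorem~\ref{main} applies to them. We neither prove nor need the additional regularity.
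\end{rem*}

\section{Well-posedness of the microscopic problem and uniform estimates}

Constants denoted by $C$ never depend on $\ve$ or $\omega$. Since $r>d/2$, we can fix exponents $p$ and $s$ with
\[
\max\{2,d\}<p\le4,\qquad\frac1r-\frac1p<\frac1d,\qquad\frac1p+\frac1s=\frac12 .
\]
(Take $p=4$ if $d=1$, and $p$ slightly larger than $d$ otherwise.) Then $d<s<\infty$, and $s<6$ if $d=3$, so $H^1(Q)$ embeds compactly in $L^s(Q)$. Put
\[
Y_t=L^2(0,t;L^s(Q)),\qquad Y=Y_\tau .
\]
As $\nabla v_0\in L^p(Q)$, estimate \eqref{Cv} applies with $l=p$. By H\"older's inequality,
\begin{equation}\label{holder}
\|u\nabla Vw\|_{L^2(Q_t)}\le\|\nabla Vw\|_{\infty,p}\|u\|_{Y_t}\le C\big(1+\|w\|_{\infty,r}\big)\|u\|_{Y_t}.
\end{equation}
In particular $u\nabla Vu\in L^2(Q_\tau)$ for every $u\in W$. We use three standard facts, see \cite{Lions,LM}.

\begin{enumerate}
\item[(a)] \emph{Compactness.} The embedding $W\subset Y$ is compact (Aubin--Lions), and for each $\delta>0$ we have $\|\phi\|_s\le\delta\|\nabla\phi\|_2+C_\delta\|\phi\|_2$ on $H^1(Q)$ (Ehrling).
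\item[(b)] \emph{Lions' theorem.} Let $\mathfrak a_t$ be bilinear forms on $H^1(Q)$, measurable in $t$ and of norm at most $K$, with $\mathfrak a_t(\phi,\phi)\ge\lambda\|\nabla\phi\|_2^2-K\|\phi\|_2^2$ for some $\lambda>0$. Then there is a unique $u\in W$ with $u(0)=u_0$ and $\langle\partial_tu,\phi\rangle+\mathfrak a_t(u,\phi)=0$ for all $\phi\in H^1(Q)$ and a.e.\ $t$. Moreover, $\|u\|_W\le C(\lambda,K,\tau)\|u_0\|_2$.
\item[(c)] \emph{Chain rule.} If $u\in W$ and $G:\R\to\R$ has a Lipschitz derivative, then $t\mapsto\int_QG(u)$ is absolutely continuous with derivative $\langle\partial_tu,G'(u)\rangle$. (Mollify $u$ in time.)
\end{enumerate}

The next estimate controls the nonlinearity throughout the paper.

\begin{lemma}\label{flux}
Let $u_1,u_2,w_1,w_2\in Y$ with $\|w_1\|_{\infty,r}\le R$ and $\|u_2\|_{\infty,2}\le R$. Then, for $0<t\le\tau$,
\[
\|u_1\nabla Vw_1-u_2\nabla Vw_2\|_{L^2(Q_t)}\le C_R\big(\|u_1-u_2\|_{Y_t}+\|w_1-w_2\|_{Y_t}\big).
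\]
\end{lemma}

\begin{proof}
The difference equals $(u_1-u_2)\nabla Vw_1+u_2\nabla(Vw_1-Vw_2)$. The first term is bounded by \eqref{holder}. The norm of the second is at most $R\,\|\nabla(Vw_1-Vw_2)\|_{L^2(0,t;L^\infty(Q))}$. By \eqref{duhamel} and \eqref{heat},
\[
\|\nabla(Vw_1-Vw_2)(t)\|_\infty\le C\int_0^t(t-t')^{-\frac12-\frac d{2s}}\|(w_1-w_2)(t')\|_s\,dt'.
\]
The kernel is integrable because $s>d$, and Young's convolution inequality completes the proof.
\end{proof}

For $w\in Y$ with $\|w\|_{\infty,r}<\infty$, consider the linear problem
\begin{equation}\label{lin}
\partial_tu=\nabla\cdot(a\nabla u-c\,u\nabla Vw),\qquad u(0)=u_0,\qquad u\in W,
\end{equation}
understood as \eqref{weakform} with $v=Vw$.

\begin{lemma}\label{stability}
Let $a$ and $c$ be bounded matrix fields with $a\xi\cdot\xi\ge d_u^0|\xi|^2$ for all $\xi\in\R^d$. Then \eqref{sys} has at most one weak solution. If $u_i$ solves \eqref{lin} with $w=w_i$ for $i=1,2$, and $\|w_1\|_{\infty,r},\|u_2\|_{\infty,2}\le R$, then $\|u_1-u_2\|_Y\le C_R\|w_1-w_2\|_Y$, where $C_R$ also depends on the bound for $c$.
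\end{lemma}

\begin{proof}
Test the difference of the two linear equations with $z=u_1-u_2$. Young's inequality and Lemma~\ref{flux} give
\[
\|z(t)\|_2^2+d_u^0\|\nabla z\|_{L^2(Q_t)}^2\le C\big(\|z\|_{Y_t}^2+\|w_1-w_2\|_{Y_t}^2\big).
\]
By (a), any fixed multiple of $\|z\|_{Y_t}^2$ is at most $d_u^0\|\nabla z\|^2_{L^2(Q_t)}+C'\|z\|^2_{L^2(Q_t)}$ for some $C'$. Hence
\[
\|z(t)\|_2^2+\|z\|_{Y_t}^2\le C'\int_0^t\|z(t')\|_2^2\,dt'+C\|w_1-w_2\|_{Y_t}^2,
\]
and Gronwall's lemma yields the Lipschitz bound. For two weak solutions of \eqref{sys} we have $w_i=u_i$. The term $\|w_1-w_2\|_{Y_t}^2=\|z\|^2_{Y_t}$ is then absorbed in the same way, and Gronwall's lemma gives $z=0$.
\end{proof}

The smallness condition enters only in the next lemma, which concerns the closed convex set
\[
X=\{w\in Y:\ \|w\|_{\infty,r}\le M(u_0)\}.
\]

\begin{lemma}\label{invariance}
Let $a$ and $c$ be measurable scalar functions with $d_u^0\le a\le d_u^1$ and $0\le c\le\chi^1$. For each $w\in X$, problem \eqref{lin} has a unique solution $u$. It satisfies $u\ge0$, $u\in X$ and $\|u\|_W\le C$, with $C$ independent of $a$, $c$ and $w$.
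\end{lemma}

\begin{proof}
Let $\mathfrak a_t(u,\phi)=\int_Q(a\nabla u-c\,u\nabla Vw(t))\cdot\nabla\phi$. By \eqref{Cv} we have $\|\nabla Vw\|_{\infty,p}\le C$. So these forms are uniformly bounded on $H^1(Q)$, and (a) gives
\[
\mathfrak a_t(\phi,\phi)\ge d_u^0\|\nabla\phi\|_2^2-C\|\phi\|_s\|\nabla\phi\|_2\ge\tfrac12d_u^0\|\nabla\phi\|_2^2-K\|\phi\|_2^2 .
\]
Existence, uniqueness and the bound in $W$ follow from (b). For $u_-=\min\{u,0\}$ we have $\mathfrak a_t(u,u_-)=\mathfrak a_t(u_-,u_-)$, so (c) gives $\frac d{dt}\|u_-\|_2^2\le2K\|u_-\|_2^2$. Thus $u\ge0$, and testing with $1$ shows that $\|u(t)\|_1=\|u_0\|_1$. If $d=1$, this says that $u\in X$.

Let $d\ge2$, and put $B=C_v(M(u_0)+\|\nabla v_0\|_q)$, so that $\|\nabla Vw\|_{\infty,q}\le B$. For $\delta>0$ put $z=(u+\delta)^{r/2}$ and $\mu_\delta=\mu(u_0+\delta)$. Conservation of mass gives $\|z(t)\|_1\le\mu_\delta$. Since \eqref{small} is strict, for small $\delta$ we have
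\begin{equation}\label{smalld}
\chi^1C_bB(1+\mu_\delta)\le2d_u^0/r .
\end{equation}
We test \eqref{lin} with $r(u+\delta)^{r-1}$, which is a Lipschitz function of $u\ge0$ because $1<r\le2$. Using (c) and $u\le u+\delta$, and then H\"older's inequality and \eqref{Cb}, we obtain
\begin{align*}
\frac d{dt}\|u+\delta\|_r^r
&\le-\frac{4(r-1)}rd_u^0\|\nabla z\|_2^2+2(r-1)\chi^1\int_Qz\,|\nabla z|\,|\nabla Vw|\\
&\le2(r-1)\|\nabla z\|_2\Big[\chi^1C_bB\big(\|\nabla z\|_2+\mu_\delta\big)-\frac{2d_u^0}r\|\nabla z\|_2\Big].
\end{align*}
For a.e.\ $t$ with $\|u(t)+\delta\|_r>M(u_0+\delta)$, conservation of mass and \eqref{Cg} force $\|\nabla z(t)\|_2>1$, and then the bracket is nonpositive by \eqref{smalld}. So the absolutely continuous function $\|u+\delta\|_r^r$ starts at or below the level $M(u_0+\delta)^r$ and cannot increase while above it. It therefore never exceeds this level. Letting $\delta\to0$ gives $u\in X$.
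\end{proof}

\begin{theorem}\label{existence}
For $P$-a.e.\ $\omega$ and every $\ve>0$, the microscopic problem has a unique weak solution $(u^\ve,v^\ve)$. It satisfies $u^\ve\ge0$, $u^\ve\in X$ and $\|u^\ve\|_W\le C$.
\end{theorem}

\begin{proof}
By Fubini's theorem, for a.e.\ $\omega$ the bounds of Assumption~\ref{ass}(i) hold at $\T(x)\omega$ for a.e.\ $x$. Lemma~\ref{invariance} then applies to $a=D_u^\ve$ and $c=\chi^\ve$ for all $\ve$. The solution map $w\mapsto u$ of \eqref{lin} sends $X$ into itself, and it is continuous in $Y$ by Lemma~\ref{stability}. Its range is bounded in $W$, hence relatively compact in $Y$. Schauder's theorem provides a fixed point $u^\ve$, and $(u^\ve,Vu^\ve)$ is a weak solution. Uniqueness is part of Lemma~\ref{stability}.
\end{proof}

\section{Stochastic homogenization}

We now assume that $\T$ is ergodic, that is, every $\T$-invariant measurable function is a.s.\ constant. The ergodic theorem \cite[Theorem 7.2]{JKO} then states that, for each $g\in L^2(\Omega)$ and a.e.\ $\omega$,
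\begin{equation}\label{ergodic}
g_\ve\rightharpoonup\E g\quad\text{weakly in }L^2(Q)\text{ as }\ve\to0 .
\end{equation}

The operators $U_yf=f\circ\T(y)$ form a strongly continuous unitary group on $L^2(\Omega)$. Let $\nabla_\omega$ be the vector of its $d$ skew-adjoint generators, and let $H^1(\Omega)$ be their common domain. The space $\Lpot$ is the closure of $\{\nabla_\omega\phi:\phi\in H^1(\Omega)\}$ in $L^2(\Omega)^d$, and $\Lsol$ is its orthogonal complement. These are the spaces of \cite{MP}, where $H^1(\Omega)$ is also described as the completion of $C^1(\Omega)$. The following properties are standard \cite[Chapter 7]{JKO}; we include the proof for completeness.

\begin{lemma}\label{fields}
Let $\sigma\in\Lsol$ and $g\in\Lpot$. Then $\E g=0$, and for a.e.\ $\omega$ and all $\ve>0$ we have $\nabla\cdot\sigma_\ve=0$ and $g_\ve=\nabla h^\ve$ in $Q$, where $h^\ve\in H^1(Q)$ and $\|h^\ve\|_2\to0$ as $\ve\to0$.
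\end{lemma}

\begin{proof}
Let $\phi\in H^1(\Omega)$. Since $\E[U_y\phi]$ does not depend on $y$, we have $\E\nabla_\omega\phi=0$. By density, $\E g=0$.

For $f\in L^2(\Omega)$ and $\theta\in C_0^\infty(\R^d)$, put $\theta*f=\int\theta(y)U_{-y}f\,dy$. This function lies in $H^1(\Omega)$, with $\nabla_\omega(\theta*f)=\nabla\theta*f$. Hence $\E[(\nabla\theta*f)\cdot\sigma]=0$ and, by skew-adjointness, $\E[(\nabla\theta*f)\phi+(\theta*f)\nabla_\omega\phi]=0$. Move the shifts from $f$ to the other factor. As $f$ is arbitrary, almost surely
\[
\int\nabla\theta(y)\cdot\sigma(\T(y)\omega)\,dy=0,\qquad
\int\big[\nabla\theta(y)\,\phi(\T(y)\omega)+\theta(y)\,(\nabla_\omega\phi)(\T(y)\omega)\big]\,dy=0 .
\]
Letting $\theta$ run through a countable dense set, we find that a.s.\ $\sigma(\T(\cdot)\omega)$ is divergence free and $(\nabla_\omega\phi)(\T(\cdot)\omega)$ is a gradient on $\R^d$.

Choose $\phi_n\in H^1(\Omega)$ with $\sum_n\E|g-\nabla_\omega\phi_n|^2<\infty$. By Fubini's theorem, a.s.\ $(\nabla_\omega\phi_n)(\T(\cdot)\omega)\to g(\T(\cdot)\omega)$ in $L^2_{\rm loc}(\R^d)$. By Poincar\'e's inequality the limit is the gradient of an $H^1_{\rm loc}$ function. Rescaling gives $\nabla\cdot\sigma_\ve=0$ and $g_\ve=\nabla h^\ve$, and we normalize $\int_Qh^\ve=0$. Then \eqref{ergodic} and $\E g=0$ imply $h^\ve\rightharpoonup0$ in $H^1(Q)$, so $h^\ve\to0$ in $L^2(Q)$ by Rellich's theorem.
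\end{proof}

For $\xi\in\R^d$, the Lax--Milgram lemma gives unique $\bar u_{1,\xi},\hat u_{1,\xi}\in\Lpot$, linear in $\xi$, such that
\begin{equation}\label{cell}
\widetilde D_u(\xi+\bar u_{1,\xi})\in\Lsol,\qquad\widetilde\chi\,\xi-\widetilde D_u\hat u_{1,\xi}\in\Lsol .
\end{equation}
The effective matrices of \cite{MP} are defined by
\begin{equation}\label{effective}
D^*\xi=\E\big[\widetilde D_u(\xi+\bar u_{1,\xi})\big],\qquad\chi^*\xi=\E\big[\widetilde\chi\,\xi-\widetilde D_u\hat u_{1,\xi}\big],
\end{equation}
and the \emph{macroscopic problem} is \eqref{sys} with $a=D^*$ and $c=\chi^*$.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $\T$ be ergodic. Then the macroscopic problem has a unique weak solution $(u,v)$, which does not depend on $\omega$. For $P$-a.e.\ $\omega$, the weak solutions $(u^\ve,v^\ve)$ of the microscopic problem converge to $(u,v)$ as $\ve\to0$, strongly in $L^2(Q_\tau)$ and weakly in $L^2(0,\tau;H^1(Q))$.
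\end{theorem}

\begin{proof}
\emph{Step 1: removing the second corrector.} Put $\pi_\xi=\xi+\bar u_{1,\xi}$. Since the fields in \eqref{cell} are orthogonal to $\Lpot$, for all $\xi,\eta\in\R^d$ we have
\begin{equation}\label{dual}
\begin{aligned}
D^*\eta\cdot\xi&=\E\big[\widetilde D_u\pi_\eta\cdot\pi_\xi\big]=\eta\cdot\E\big[\widetilde D_u\pi_\xi\big],\\
\chi^*\eta\cdot\xi&=\E\big[(\widetilde\chi\,\eta-\widetilde D_u\hat u_{1,\eta})\cdot\pi_\xi\big]=\eta\cdot\E\big[\widetilde\chi\,\pi_\xi\big].
\end{aligned}
\end{equation}
In particular $D^*\xi\cdot\xi\ge d_u^0\,\E|\pi_\xi|^2\ge d_u^0|\E\pi_\xi|^2=d_u^0|\xi|^2$. By Lemma~\ref{stability}, the macroscopic problem has at most one weak solution.

For each coordinate vector $\xi$, consider the fields
\[
g=\bar u_{1,\xi}\in\Lpot,\qquad\sigma=\widetilde D_u\pi_\xi\in\Lsol,\qquad\kappa=\widetilde\chi\,\pi_\xi\in L^2(\Omega)^d .
\]
Fix $\omega$ in the set of full measure on which Theorem~\ref{existence} holds, and on which Lemma~\ref{fields} and \eqref{ergodic} hold for these finitely many fields.

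\smallskip
\emph{Step 2: compactness.} Put $F^\ve=u^\ve\nabla v^\ve$ and $J^\ve=D_u^\ve\nabla u^\ve-\chi^\ve F^\ve$. By Theorem~\ref{existence} and \eqref{holder}, $u^\ve$ is bounded in $W$ and $J^\ve$ is bounded in $L^2(Q_\tau)$. So every sequence $\ve\to0$ has a subsequence along which
\[
u^\ve\rightharpoonup u\ \text{ in }W,\qquad u^\ve\to u\ \text{ in }Y,\qquad J^\ve\rightharpoonup J\ \text{ in }L^2(Q_\tau).
\]
Then $v^\ve=Vu^\ve\to v:=Vu$ in $W$. Lemma~\ref{flux}, with $u_1=w_1=u^\ve$ and $u_2=w_2=u$, gives
\[
F^\ve\to F:=u\nabla v\quad\text{strongly in }L^2(Q_\tau).
\]
Weak convergence in $W$ preserves the initial value, so $u(0)=u_0$. Passing to the limit in \eqref{weakform}, we get $\int_0^\tau\langle\partial_tu,\phi\rangle\,dt+\int_{Q_\tau}J\cdot\nabla\phi=0$ for all $\phi\in L^2(0,\tau;H^1(Q))$. It remains to identify $J$.

\smallskip
\emph{Step 3: the limit flux.} Let $\xi$ be a coordinate vector. Since $(\pi_\xi)_\ve=\xi+\nabla h^\ve$, we have the pointwise identity
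\[
J^\ve\cdot\xi=\nabla u^\ve\cdot\sigma_\ve-F^\ve\cdot\kappa_\ve-J^\ve\cdot\nabla h^\ve .
\]
Multiply it by $\varphi\in C_0^\infty(Q_\tau)$ and integrate. In the first term on the right, integrate by parts using $\nabla\cdot\sigma_\ve=0$. In the last term, use \eqref{weakform} with $\phi=\varphi h^\ve$, noting that $h^\ve$ does not depend on $t$. This gives
\[
\int_{Q_\tau}\varphi\,J^\ve\cdot\xi
=-\int_{Q_\tau}u^\ve\,\nabla\varphi\cdot\sigma_\ve-\int_{Q_\tau}\varphi\,F^\ve\cdot\kappa_\ve
+\int_{Q_\tau}h^\ve\big(J^\ve\cdot\nabla\varphi-u^\ve\partial_t\varphi\big).
\]
The last integral tends to zero because $\|h^\ve\|_2\to0$. In each of the other two integrals on the right, a strongly convergent factor ($u^\ve$ or $F^\ve$) multiplies a factor that converges weakly in $L^2$ by \eqref{ergodic}. Therefore, by \eqref{dual},
\[
\int_{Q_\tau}\varphi\,J\cdot\xi=\int_{Q_\tau}\varphi\,\big(\nabla u\cdot\E\sigma-F\cdot\E\kappa\big)
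=\int_{Q_\tau}\varphi\,\big(D^*\nabla u-\chi^*F\big)\cdot\xi .
\]
Hence $J=D^*\nabla u-\chi^*u\nabla v$ a.e.\ in $Q_\tau$, and $(u,v)$ is a weak solution of the macroscopic problem. By the uniqueness shown in Step 1, the limit depends neither on the subsequence nor on $\omega$, and the whole family converges.
\end{proof}

\end{document}
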